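# Ground States of Nonlinear Oscillator Rings: Exact Localization Threshold and Uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract**

Levy classified the ground states of the discrete nonlinear Schrödinger equation (DNLSE) by the signs in its Hamiltonian. For a negative interaction energy he identified them with site-centered breathers of the infinite array, and used truncated breathers for finite arrays.

Here we treat the finite periodic array of $N$ sites exactly. We prove that every ground state is either uniform or a site-centered breather. For $N\ge6$ the change occurs exactly at the normalized density $2\sin^2(\pi/N)$, and it is continuous. For $N=3,4,5$ it occurs earlier and is discontinuous.

For every $N\ge8$ and every density, we prove that the ground state is unique up to translation and phase. Above the threshold it depends analytically on the density, and its frequency is strictly increasing. No continuum or weak-coupling limit is assumed.

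## 1. Introduction

A *ground state* is a state of least energy at a given density. We study the ground states of a ring of $N\ge3$ oscillators,

$$i\dot U_n=-(U_{n-1}+U_{n+1})-|U_n|^2U_n,\qquad U_{n+N}=U_n. \tag{1}$$

This is the case $signC=-1$, $\Gamma<0$ of [1], with amplitudes multiplied by $\sqrt{|\Gamma|}$. Writing $\langle\cdot\rangle$ for the site average, the conserved density and energy are

$$w=\langle|U|^2\rangle,\qquad h=\big\langle|U_{n+1}-U_n|^2-\tfrac12|U_n|^4\big\rangle .$$

In the notation of [1], $w=|\Gamma|w_a$. The energy $h$ differs from the scaled, site-averaged Hamiltonian by $2w$. For even $N$, the substitution $U_n\to(-1)^nU_n$ carries our results over to $signC=+1$.

Ground states of the infinite array exist at every density [2], and even, single-humped periodic waves were constructed in [3]. Breathers are well understood near the uncoupled limit [4] and near the continuum limit [5],[6]. On finite rings, Buonsante, Kevrekidis, Penna and Vezzani [7],[8] found a localization transition, with coexisting uniform and localized states on the smallest rings. Their evidence for general $N$ is numerical, and our results confirm their picture.

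The closest rigorous results on rings that we know of are the sharp logarithmic and cubic Sobolev inequalities of Frank and Ivanisvili [9], valid for $N\ge4$, and their refinements in [10]. These concern the optimality of the uniform state for other functionals, and do not describe localized minimizers.

Put $m=\lfloor N/2\rfloor$. By a *breather* we mean a solution $U_n=u_ne^{i(2+\omega)\tau}$ of (1), with $\tau$ the evolution coordinate, such that

$$u_{-n}=u_n,\qquad u_0>u_1>\dots>u_m>0 .$$

**Theorem.** *Let $w_c=2\sin^2(\pi/N)$. States are counted up to translation and global phase.*

*(a) Every ground state is uniform or a breather.*

*(b) If $N\ge6$, the uniform state is the only ground state for $w\le w_c$, and it is not a ground state for $w>w_c$.*

*(c) If $N\ge8$, there is no breather for $w\le w_c$ and exactly one for each $w>w_c$. This breather is the unique ground state. It is real-analytic in $w$, and $d\omega/dw>0$.*

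*(d) If $N=3,4,5$, there is $w_*\in(0,w_c)$ such that the uniform state is a ground state exactly for $w\le w_*$. At $w_*$ a breather is a ground state as well.*

By homogeneity, (b) and (d) show that the sharp inequality

$$\langle|U|^4\rangle-\langle|U|^2\rangle^2\le\frac{\langle|U|^2\rangle\,\langle|U_{n+1}-U_n|^2\rangle}{\sin^2(\pi/N)} \tag{2}$$

holds on a ring of $N\ge3$ sites if and only if $N\ge6$.

Sections 2 and 3 collect the equations and prove (a). Sections 4 to 7 contain the main step: for $N\ge8$, every breather is a nondegenerate local minimum among even states of the same density. Section 8 deduces (c), and section 9 treats short rings. All decimal bounds are direct evaluations of the displayed rational formulas.

## 2. Equations

A positive stationary profile solves $-\Delta u+\omega u=u^3$, where $\Delta u_n=u_{n-1}-2u_n+u_{n+1}$. The first nonzero eigenvalue of $-\Delta$ is $\lambda_1=2w_c$. Define

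$$z_n=u_n^2-\omega,\qquad d_n=u_n-u_{n+1},\qquad P_n=d_{n-1}d_n,\qquad t_n=u_{n+1}/u_n .$$

The stationary equation has the two equivalent forms

$$d_n-d_{n-1}=u_nz_n,\qquad 1/t_{n-1}+t_n=2-z_n. \tag{3}$$

Summing the first shows that $\omega>0$, and that $z_m<0$ for a breather. Subtracting neighboring equations gives

$$d_{n-1}+d_{n+1}=(2-K_n)d_n,\qquad K_n=u_n^2+u_nu_{n+1}+u_{n+1}^2-\omega. \tag{4}$$

For even $u$, the end conditions are $d_{-1}=-d_0$, together with $d_m=-d_{m-1}$ ($N$ even) or $d_m=0$ ($N$ odd).

*Positivity rule.* A solution of (4) with these end conditions that is nonnegative on $0\le n<m$ is either positive there or identically zero. Indeed, a zero forces its neighbors to vanish.

*Bond variables.* On the bond $(n,n+1)$ we write

$$d=d_n,\quad s=u_n+u_{n+1},\quad p=u_nu_{n+1},\quad \sigma=\tfrac12(z_n+z_{n+1}),\quad \epsilon=d^2/p,\quad \Lambda=\tfrac14s^2d^2 .$$

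Then $z_n=\sigma+sd/2$, $z_{n+1}=\sigma-sd/2$, $s^2=4(\omega+\sigma)-d^2$ and $\omega+\sigma=p(1+\epsilon/2)$.

*Two bounds for breathers.* Put $I_n=z_n^2+2P_n$. Equation (3) gives $I_{n+1}-I_n=d^3s$, and $P_m\le0$. Hence

$$0<I_1<\dots<I_m<\omega^2. \tag{5}$$

Next, let $q\in(0,1)$ solve $q+1/q=2+\omega$. Since $t_m\ge1$, downward induction in (3) gives $t_n\ge q$. Therefore

$$\epsilon=t_n+1/t_n-2\le\omega\qquad(0\le n<m). \tag{6}$$

## 3. Shape of the ground states

Ground states exist by compactness. If $U$ is one, so is $|U|$. The stationary equation makes $|U|$ strictly positive, and equality of the energies forces a constant phase. We may therefore take $U=u>0$.

*Fourier coefficients.* Following the idea of [11],[12], let $u^\#$ have Fourier coefficients $|\hat u(k)|$. The quadratic terms are unchanged, while

$$\langle u^4\rangle=\sum_{k_1+k_2+k_3+k_4\equiv0}\hat u(k_1)\hat u(k_2)\hat u(k_3)\hat u(k_4)\le\langle(u^\#)^4\rangle .$$

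Thus $u^\#$ is a ground state, and every term of this sum is nonnegative. The profile $u^\#$ is even, positive and largest at $n=0$. If it is uniform, so is $u$.

*Monotonicity.* We apply a two-point rearrangement [13] to $u^\#$. For each $0\le n<m$, place the larger of $u^\#_{-n},u^\#_{n+1}$ at site $-n$ and the smaller at site $n+1$. This preserves the sums of powers and does not decrease the sum of nearest-neighbor products. The result is a ground state with the same $\omega$.

Subtracting its equations at $-n$ and $n+1$ shows that $|d_n|$ solves (4), where $d_n$ refers to $u^\#$. Since $d_0\ge0$, the positivity rule applied to $|d_n|-d_n$ gives $d_n\ge0$. Applied to $d_n$, it shows that $u^\#$ is uniform or a breather.

*Phases.* If $u^\#$ is a breather, then $|\hat u(1)|=\langle u^\#_n\cos(2\pi n/N)\rangle>0$. The Fourier form of the stationary equation for $u^\#$ shows that $\hat u(k)\ne0$ implies $\hat u(k+1)\ne0$. So no coefficient vanishes.

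The term $(k,1,-k-1,0)$ of the sum now gives $\arg\hat u(k+1)=\arg\hat u(k)+\arg\hat u(1)$. Hence $u$ is a translate of $u^\#$, which proves (a).

## 4. Energy of even perturbations

From here through section 7, $N\ge8$ and $u$ is any breather. The second variation at fixed density is given by $L=-\Delta+\omega-3u^2$ on the vectors orthogonal to $u$.

**Proposition.** *$(v,Lv)>0$ for every real, even $v\ne0$ with $(u,v)=0$. Moreover, $u_1^2\le2/3$.*

Our reference direction is $z=-\Delta u/u$. It is a discrete counterpart of the fast-diffusion directions used in rigidity proofs on manifolds [14]. From (3),

$$Lz=-G,\qquad G_n=z_n^2+d_{n-1}^2+d_n^2=I_n+u_n^2z_n^2 .$$

*Change of variables.* Every admissible $v$ can be written as

$$u_nv_n=d_n\eta_n-d_{n-1}\eta_{n-1},\qquad \eta_{-1-n}=\eta_n,\qquad \eta_m=\eta_{m-1}.$$

The free variables are $\eta_0,\dots,\eta_{m-1}$, and $\eta\equiv1$ corresponds to $v=z$. Put $\alpha_n=\eta_n-\eta_{n-1}$.

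On the full ring, the matrix $H$ of $(v,Lv)$ in the variables $\eta$ has five diagonals, with

$$H_{n-1,n+1}=\frac{d_{n-1}d_{n+1}}{u_nu_{n+1}},\qquad H_{n-1,n}=-P_n\Big(\frac{2+\omega}{u_n^2}-3+\frac1{u_{n-1}u_n}+\frac1{u_nu_{n+1}}\Big).$$

Its row sums are $C_n=d_n(G_{n+1}/u_{n+1}-G_n/u_n)$. For any symmetric matrix with row sums $C_n$,

$$\eta^TH\eta=\sum_nC_n\eta_n^2-\sum_{n<j}H_{nj}(\eta_n-\eta_j)^2 .$$

We apply this together with $d_nz_{n-1}-d_{n-1}z_{n+1}=u_n[z_n^2+P_n(4-z_n)]$. The result is

$$\tfrac12(v,Lv)=\sum_{n=0}^{m-1}C_n\eta_n^2+\sum_{n=1}^{m-1}\Big[z_n^2+P_n\Big(\frac{2+\omega}{u_n^2}+1-z_n\Big)\Big]\alpha_n^2-2\sum_{n=1}^{m-2}\frac{d_{n-1}d_{n+1}}{u_nu_{n+1}}\alpha_n\alpha_{n+1}. \tag{7}$$

*Cross terms.* For $1\le n\le m-2$, equation (4) gives $\sqrt{d_{n-1}d_{n+1}}\le(1-K_n/2)d_n$. Hence

$$2\frac{d_{n-1}d_{n+1}}{u_nu_{n+1}}\alpha_n\alpha_{n+1}\le\Big(1-\frac{K_n}2\Big)\Big(\frac{P_n\alpha_n^2}{u_n^2}+\frac{P_{n+1}\alpha_{n+1}^2}{u_{n+1}^2}\Big).$$

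Also $K_{m-1}<K_1<2$, and $1-K_0/2=(\nu-1)/2$, where $\nu=d_1/d_0$. Collecting terms in (7), we obtain

$$\tfrac12(v,Lv)\ge\sum_{n=0}^{m-1}C_n\eta_n^2+\sum_{n=1}^{m-1}D_n\alpha_n^2+\frac{(\nu-1)P_1}{2u_1^2}\alpha_1^2, \tag{8}$$

where

$$D_n=z_n^2+P_n\Big(4-\frac52z_n+\frac{d_{n-1}^2+d_n^2}{2u_n^2}\Big).$$

*Row sums.* In bond variables,

$$C_n=d^2\Big(\frac Rp-\sigma^2-\Lambda-s^2\sigma\Big),\qquad R=I_n+d^2su_n=\sigma^2+d^2\Big(2+\omega-\frac{d^2}4\Big). \tag{9}$$

If $\sigma\le0$, then $R\ge\sigma^2+\Lambda$. Consequently

$$C_n\ge(1-p)\,\epsilon\,I_n\qquad(\sigma\le0,\ p\le1). \tag{10}$$

The difficulty is that $C_n$ can be negative near the peak.

## 5. Constraints imposed by the length of the ring

We describe the peak by

$$\rho=u_1^2,\qquad x=d_0/u_1,\qquad y=d_1/u_1,\qquad t=t_1=1-y,\qquad r=t_0=\frac1{1+x}.$$

We also write $\kappa=1/\nu=x/y$, $\theta=1-d_2/d_1<1$ and $y_2=1-t_2$. Equation (3) gives $z_0=2(1-r)$, $z_1=y-x$, $z_2=-\theta y/t$, $y_2=(1-\theta)y/t$, and

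$$\rho=\frac{r(1+2r-\nu)}{1+r}=\frac2{1+x}-\frac{1+\nu}{2+x},\qquad \nu=1+2r^3-\omega r(1+r)<3, \tag{11}$$

$$\theta=t\,[\kappa-1+(1+t)\rho]=t(1+t)\omega-(1-\kappa)t^3. \tag{12}$$

**Lemma.**

*(i) $t_2\le9t/8$.*

*(ii) If $y\le1/4$, then $\omega<2/5$ and $z_0<4/15$.*

*(iii) If $1/4\le y\le3/10$, then $\nu\ge3/2$.*

*(iv) If $y\ge1/4$, then $z_2<0$.*

*Proof of (i).* Since $N\ge8$, we have $t_4\le1/t_3$. Thus (3) gives $t_3\le2/(2-z_4)\le2/(2-z_3)\le2/(2-z_2)$. With $\xi=tt_2$, the last bound reads $t_3\le2t/(1+\xi)$. Also $1/t-1/t_2\le t_3-t_2$, because $z_3<z_2$. Together these give

$$t_2-t\le t\,\frac{\xi(1-\xi)}{(1+\xi)^2}\le\frac t8 .$$

*Proof of (ii) and (iii).* By (11), $y=x+2r^2(1-r)-\omega(1-r^2)$. This decreases with $\omega$. For $\omega\le3/7$ it increases with $x$, since its derivative is $1-r^3(4+2\omega-6r)>0$.

Its values at $(x,\omega)=(2/13,2/5)$ and $(1/5,3/7)$ exceed $1/4$ and $3/10$ respectively. So $y\le1/4$ and $\omega\le2/5$ imply $z_0<4/15$. Likewise, $y\le3/10$ and $\omega\le3/7$ imply $x<1/5$, and hence $\nu>3/2$.

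It remains to exclude the three cases $\omega\ge\omega_*$, $\kappa\ge\kappa_*$ of Table 1. In the first two, $\kappa\ge5/11$ follows from (11) and $\omega\ge2/5$. In each case, (12) gives $\theta\ge\omega_*t(1+t)-(1-\kappa_*)t^3$. This is concave in $t$ on the stated range, and its endpoint values give $\theta\ge\theta_*$.

Let $Y$ be the largest value of $y/t$ in the range. Then $t_2\ge t_*=1-(1-\theta_*)Y>2/3$. The bound $t_3\le2/(2-z_3)$ gives

$$\frac{y_2}{t_2}\ge|z_3|\Big(1+\frac1{2+|z_3|}\Big),\qquad |z_3|=\frac{\theta y_2}{1-\theta}+u_2^2y_2(1+t_2).$$

In particular $|z_3|<1/2$. Dividing by $y_2$ and using $u_2^2=\omega-\theta y/t$, we find

$$\frac1{t_*}\ge\frac75\Big[\frac\theta{1-\theta}+(\omega_*-\theta Y)(1+t_*)\Big]. \tag{13}$$

The right side increases with $\theta$, and Table 1 shows that (13) already fails at $\theta_*$.

*Table 1.*

| range of $y$ | $\omega_*$ | $\kappa_*$ | $\theta_*$ | $1/t_*<$ | right side of (13) $>$ |
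|---|---|---|---|---|---|
| 0–0.20 | 2/5 | 5/11 | 0.25 | 1.240 | 1.320 |
| 0.20–0.25 | 2/5 | 5/11 | 0.29 | 1.311 | 1.320 |
| 0.25–0.30 | 3/7 | 2/3 | 0.39 | 1.360 | 1.530 |

*Proof of (iv).* Suppose $z_2\ge0$. Then $d_2\ge d_1$, and (5) gives $2d_1^2<\omega^2\le u_2^4$. Hence

$$(1+t)\rho>2y^2(1+t)/t^4>2/3>1-\kappa .$$

By (12), $\theta>0$, which contradicts $z_2\ge0$. ∎

## 6. Wide breathers

Suppose $y\le1/4$, so that $\omega<2/5$ and $z_0<4/15$. Then $u_0^2<2/3$.

The quantity $z_1=(1-z_0/2)^2(\omega+z_0)-\omega$ increases with $z_0$ in this range. Therefore

$$0<z_1\le0.201-0.248\,\omega,\qquad \sigma\le0.234-0.124\,\omega\ \text{ on every bond}. \tag{14}$$

Thus $\nu>1$, and the last term of (8) can be dropped. Since $(d_{n-1}+d_n)^2=u_n^2z_n^2+4P_n$, we also have $D_n\ge\frac56(d_{n-1}+d_n)^2$.

*Summation by parts.* We move the negative part of $C_n$ along the ring by means of

$$T_n=\frac{k_nP_n(d_{n-1}+d_n)}{u_n},\qquad k_n=g+\frac52z_n,\qquad g=\frac{2\omega}{3-2\omega}\le\frac4{11}.$$

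The end conditions give $T_0=T_m=0$. Hence

$$\sum C_n\eta_n^2=\sum(C_n+T_{n+1}-T_n)\eta_n^2+\sum T_n\alpha_n(\eta_n+\eta_{n-1}).$$

For $1\le n<m$, (14) and $z_n>-\omega$ give $|k_n|\le7/11$. Completing the square,

$$D_n\alpha_n^2+T_n\alpha_n(\eta_n+\eta_{n-1})\ge-\frac{3k_n^2P_n^2}{5u_n^2}(\eta_n^2+\eta_{n-1}^2)\ge-\frac{P_n^2}{4u_n^2}(\eta_n^2+\eta_{n-1}^2).$$

It therefore suffices to prove on each bond that

$$\frac{C_n+T_{n+1}-T_n}{d^2}>\frac14\Big(\frac{d_{n-1}^2}{u_n^2}+\frac{d_{n+1}^2}{u_{n+1}^2}\Big)=\frac{\sigma^2}2+\frac\epsilon4\Big[\Big(2+\frac\epsilon2\Big)(1-p)^2+\frac\epsilon2+2\sigma\Big]. \tag{15}$$

*The left side.* Write $\{f\}=(f_n-f_{n+1})/d$. By (3) and (9), the left side of (15) equals

$$R/p-\{(1+k)uz^2\}+3(k_nz_n+k_{n+1}z_{n+1})-2d^2\{k/u\}.$$

The divided differences are

$$\{uz^2\}=\sigma^2+\Lambda+s^2\sigma,\qquad \{uz^3\}=\sigma^3+3\sigma\Lambda+\tfrac12s^2(3\sigma^2+\Lambda),$$

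$$\{1/u\}=-1/p,\qquad \{z/u\}=1+\omega/p .$$

The choice of $g$ cancels the term $[6g-4\omega(1+g)]\sigma$. What remains is $A\sigma^2+Bd^2$, where, with $\beta=2-4\omega+2g$,

$$A=\frac1p+10-5g-15\omega-\frac{35}2\sigma+\frac{15}4d^2,$$

$$B=\frac{\beta-d^2/4}p-5-(1+g)\Big(\omega-\frac{d^2}4\Big)+\frac58s^2\Big(6-2\omega-5\sigma+\frac{d^2}2\Big).$$

*The coefficient of $\sigma^2$.* By (14), $1/p>1.71$ and $15\omega+\frac{35}2\sigma<9.23$. Hence $A>1/2$.

*The coefficient of $\epsilon$.* Let $\Phi$ be $pB$ minus one quarter of the square bracket in (15). We use $s^2\ge4p$, $(1+g)\omega\le6/11$ and, from (6), $\epsilon\le2/5$. These give

$$\Phi\ge\beta-0.6-\frac\sigma2-4.55p+(14.45-5\omega-12.5\sigma)p^2 .$$

The function $\beta(\omega)$ is convex. Its tangent at $2/5$ gives $\beta\ge1.735-1.521\omega>1.12$.

- If $\sigma\le0$, then $\Phi\ge0.52-4.55p+12.45p^2$.
- If $\sigma>0$, then $\omega<1.2p$, and (14) gives $\Phi\ge1.01-6.31p+10.14p^2$.

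Both quadratics have negative discriminant. So $\Phi>0$ and (15) holds, which proves the Proposition for wide breathers.

## 7. Narrow breathers

Suppose $y\ge1/4$, so that $z_2<0$. We will reduce (8) to a form in $\eta_0$ and $\eta_1$.

*The slope ratio.* By (12), part (i) of the Lemma says that

$$E(\nu,y)=\frac1\nu-1+(1+t)\rho-\frac yt-\frac t{8y}\le0,$$

where $\rho$ is given by (11) with $x=y/\nu$.

At fixed $\nu$ and for $y\ge0.3$, $E$ decreases with $y$ as long as $\rho>0$. At fixed $y$ and for $\nu\le4/3$, it increases with $x$, because

$$y\,\partial_xE\ge1-\frac{2y(2-y)}{(1+x)^2}>0\qquad(x\ge3y/4).$$

Hence $E(\nu_*,y_+)>0$ forces $\nu\ge\nu_*$ throughout $y_-\le y\le y_+$. This gives the bounds $\nu_*$ in Table 2, whose first row uses part (iii) of the Lemma instead.

*Table 2. The last four columns are defined below.*

| $y_-$–$y_+$ | $\nu_*$ | $E(\nu_*,y_+)>$ | $c$ | $X_*<$ | $Z_*>$ | $X_*(1/Z_*+y_+/4)<$ |
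|---|---|---|---|---|---|---|
| 0.25–0.30 | 1.50 | not used | 3/2 | 1.146 | 1.291 | 0.98 |
| 0.30–0.33 | 1.28 | 0.003 | 3/2 | 1.479 | 1.772 | 0.96 |
| 0.33–0.36 | 1.20 | 0.002 | 3/2 | 1.587 | 2.026 | 0.93 |
| 0.36–0.40 | 1.08 | 0.002 | 2 | 1.800 | 2.448 | 0.92 |
| 0.40–0.44 | 0.95 | 0.005 | 2 | 2.014 | 2.767 | 0.95 |
| 0.44–0.48 | 0.82 | 0.008 | 2 | 2.203 | 3.070 | 0.99 |
| 0.48–0.52 | 0.70 | 0.010 | 2 | 2.263 | 3.367 | 0.97 |

*The amplitude.* Suppose $\rho>2/3$. Then (11) gives $\nu<f(x)=\frac2{1+x}-\frac13-\frac{2x}3$.

If $x\le1/5$, then $y<xf(x)\le0.24$, which is excluded. Otherwise $\nu<1.2$ and $y<xf(x)\le\frac29+\frac59x-\frac23x^2<0.34$, contrary to Table 2. Thus $\rho\le2/3$.

In particular, $C_n>0$ and $D_n>0$ for $2\le n<m$, by (10).

*The first bond.* We have $-C_0=x(rG_0-G_1)$. Using $2r^2=\rho(1+r)+r(\nu-1)$, this becomes

$$-C_0=\rho xy^2X-(1-r)x^3(\nu-1)^2,\qquad X(\nu,y)=\kappa^2(2r^2+3r-2)+\kappa(1+r)-1. \tag{16}$$

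*The first site.* The coefficient of $\alpha_1^2$ in (8) is

$$\rho xy\Big[4+\frac{x^2+y^2}2+z_1\Big(\frac{3/2-\kappa}{\rho x}-\frac52\Big)\Big],\qquad z_1=y(1-\kappa).$$

It is at least $4\rho xy$, as three cases show.

- If $\kappa\le1$, then $\rho x\le2x/[(1+x)(2+x)]<1/2.9$. The last term in the square bracket is at least $y(1-\kappa)[2.9(1-\kappa)-1.05]\ge-0.1y\ge-y^2/2$.
- If $1<\kappa<3/2$, Table 2 gives $0.4<x<1.5$. Then $\rho x\ge2x/[(1+x)(2+x)]>1/5$, and the last term is nonnegative.
- If $\kappa\ge3/2$, the last term is again nonnegative.

*The third bond.* We have $D_2\ge I_2\ge I_1\ge2\rho xy$. Also, by (10), $C_2\ge I_2(1-u_2^2t_2)y_2^2/t_2$. Minimizing over $\eta_2$ gives

$$C_2\eta_2^2+D_2\alpha_2^2\ge\frac{2\rho xy\,y_2^2}{\gamma}\,\eta_1^2,\qquad \gamma=(1-t_2)^2+\frac{t_2}{1-u_2^2t_2}.$$

The function $\gamma$ is convex in $t_2$ and equals 1 at $t_2=0$. Evaluate it at the bounds $t_2\le9t/8$ and $u_2^2\le2t^2/3$. This gives $\gamma<1.26$ for $y\ge0.25$, and $\gamma\le1$ for $y\ge0.36$. So $2/\gamma\ge c$, with $c=3/2$ and $c=2$ respectively.

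*The reduced form.* Express $C_1$ through (9) and (12), and add the bound just obtained. Then (8) gives

$$\tfrac12(v,Lv)\ge\rho xy^2\Big[-X\eta_0^2+\frac4y(\eta_1-\eta_0)^2+Z\eta_1^2\Big], \tag{17}$$

$$Z=\frac yt(1+\nu)+\frac{(\nu-1)^2}\nu\Big(\frac y{t\rho}-1\Big)+\frac{\nu y\theta}{t^2}+\frac{\nu\theta^2}t+\frac{cy(1-\theta)^2}{t^2}.$$

The last term of $Z$ comes from the third bond, and the other terms equal $C_1/(\rho xy^2)$. By the Cauchy–Schwarz inequality, the bracket in (17) is positive definite if $Z>0$ and

$$X\,(1/Z+y/4)<1. \tag{18}$$

*The range $y\le0.52$.* At fixed $\nu$, $X$ decreases with $y$. At fixed $y$,

$$\partial_\kappa X=1+r^2+\kappa(4r^3+3r^2+3r-4),$$

which is positive for $r\ge0.59$ and $\kappa\le1.43$. So in each row of Table 2, $X\le X_*:=X(\nu_*,y_-)$.

In $Z$, first use $\rho\le2/3$ and replace the coefficient of $(\nu-1)^2/\nu$ by $-(1-3y/2t)_+$. The first two terms are then increasing in $y$ and concave in $\nu$. The last three increase with $y$ and $\nu$ at fixed $\theta>0$, and we minimize their sum over $\theta$. This gives $Z\ge Z_*$, where

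$$Z_*=\min_{\nu\in\{\nu_*,3\}}\Big[\frac yt(1+\nu)-\Big(1-\frac{3y}{2t}\Big)_+\frac{(\nu-1)^2}\nu\Big]+\frac y{t^2}\Big[c-\frac{(2c-\nu_*)^2y}{4(\nu_*t+cy)}\Big]$$

is evaluated at $y=y_-$. The last column of Table 2 proves (18).

*The range $y\ge0.52$.* Here $y/(t\rho)>1$ and $1+\nu+\nu\theta/t=2+\nu(1+t)\rho$. Also $y_2\ge y-t/8$. Hence

$$Z\ge2y/t+2y_2^2/y\ge5.73y,$$

and by convexity $1/Z+y/4<0.466$.

On the other hand, $X(\nu,y)\le X(\nu,0.52)<2.14$. Indeed, at $y=0.52$ and for every $x>0$,

$$y^2(1+x)^2(2.14-X)\ge2(x^2-0.65)^2+x(0.48x^2-1.111x+0.658)+0.004,$$

and the quadratic has negative discriminant. Since $2.14\times0.466<1$, (18) holds again.

Thus $(v,Lv)>0$ unless $\eta_0=\eta_1=0$. In that case positivity follows from (8) and $C_n>0$ for $n\ge2$. This completes the proof of the Proposition. ∎

## 8. Ground states of rings with eight or more sites

We count breathers by continuation to a limit where they are known, a strategy familiar from [15]. The first two paragraphs hold for every $N\ge3$.

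*Limits of breathers.* Consider breathers whose densities tend to $w>0$. Their profiles and frequencies are bounded, so a subsequence converges. The limit is a positive solution, and by the positivity rule it is a breather or is uniform.

In the uniform case, $K_n\to2w$. A subsequence of $d/\|d\|$ then converges to an eigenvector of $-\Delta$ with eigenvalue $2w$. This vector is nonnegative on $0\le n<m$ and odd under $n\to-1-n$. It is therefore not orthogonal to $\sin(2\pi(n+\frac12)/N)$, which forces $w=w_c$.

*Small and supercritical densities.* From (4), $\lambda_1\sum d_n^2\le\sum K_nd_n^2\le3Nw\sum d_n^2$. So there are no breathers for small $w$.

At the uniform state, $L=-\Delta-2w$. For $w>w_c$ this is negative on $\cos(2\pi n/N)$. The uniform state is then not a ground state, and by (a) a breather exists.

*Continuation.* Let $N\ge8$. Suppose that $Lv+\delta\,u=0$, with $\delta$ real, $v$ even and $(u,v)=0$. The Proposition gives $v=0$ and $\delta=0$. By the implicit function theorem, every breather therefore lies on a locally unique analytic branch of breathers parametrized by $w$.

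Together with the description of limits, this shows that the number of breathers is finite and constant on each of $(0,w_c)$ and $(w_c,\infty)$. It is zero on the first interval. It is also zero at $w_c$, since a breather there would continue to smaller densities.

*Large densities.* Since $u_1^2\le2/3$ and $0<z_0<2$, the vector $\tilde u=u/\sqrt{Nw}$ tends to the unit vector at site 0 as $w\to\infty$, and $\tilde\omega=\omega/(Nw)\to1$. These quantities solve

$$-(Nw)^{-1}\Delta\tilde u+\tilde\omega\tilde u=\tilde u^3,\qquad \|\tilde u\|=1 .$$

At the limit point, the linearization is $\mathrm{diag}(-2,1,\dots,1)$ bordered by that unit vector, and it is invertible. So there is at most one breather for large $w$.

Hence there is exactly one breather for every $w>w_c$. By (a), it is the ground state, and the uniform state is the only ground state for $w\le w_c$.

*Frequency.* Differentiating in $w$ gives $Lu'=-\omega'u$ and $u'=u/(2w)+v$, with $(u,v)=0$. Since $(v,Lu')=0$,

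$$\frac{N\omega'}2=-(u',Lu')=(v,Lv)-\frac{(u,Lu)}{4w^2}>0,$$

where we used $Lu=-2u^3$. This proves (c), and also (b) for $N\ge8$.

## 9. Ground states of short rings

Write a real state as $\sqrt w\,f$, with $\langle f^2\rangle=1$. Its energy exceeds that of the uniform state by

$$w\Big[\langle(f_{n+1}-f_n)^2\rangle-\frac w2(\langle f^4\rangle-1)\Big]. \tag{19}$$

The bracket decreases with $w$. For $N=6,7$, part (b) will follow from (a) once we show that (2) is strict for every nonuniform, even, real $u$.

Write $u=a+v$ with $\langle v\rangle=0$. Put $V=\langle v^2\rangle$ and $J=\langle(v_{n+1}-v_n)^2\rangle/\lambda_1$. The right side of (2) minus its left side is

$$\mathcal D=4a^2(J-V)-4a\langle v^3\rangle+Q,\qquad Q=V(4J+V)-\langle v^4\rangle .$$

In this section $b,c,d$ denote Fourier coefficients, and $\phi=2\pi n/N$.

*Six sites.* Let $v=2b\cos\phi+2c\cos2\phi+d\cos3\phi$. Then

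$$J-V=4c^2+3d^2,\qquad \langle v^3\rangle=2c(3b^2+c^2+2bd)+d(8bc),$$

$$Q=14b^4+46c^4+16d^4+36b^2c^2+32b^2d^2+48c^2d^2-8b^3d-24bc^2d .$$

Completing the squares in $ac$ and $ad$ gives

$$\mathcal D\ge Q-(3b^2+c^2+2bd)^2-\tfrac{64}3b^2c^2 .$$

The right side equals

$$5b^2(b-2d)^2+2\big(2bd-\tfrac72c^2\big)^2+\tfrac{41}2c^4+\tfrac{26}3b^2c^2+48c^2d^2+16d^4,$$

which is positive unless $v=0$.

*Seven sites.* Let $v=2b\cos\phi+2c\cos2\phi+2d\cos3\phi$. The second and third eigenvalues of $-\Delta$ exceed $3\lambda_1$ and $5\lambda_1$. Hence

$$J-V\ge4c^2+8d^2,\qquad \langle v^3\rangle=2c(3b^2+2bd)+d(8bc+6c^2+6bd),$$

$$Q\ge14b^4+46c^4+78d^4+48b^2c^2+80b^2d^2+112c^2d^2-8(b^3d+bc^3+cd^3)-24bcd(b+c+d).$$

Completing the same squares gives

$$\begin{aligned}\mathcal D\ge{}&5b^2(b-2d)^2+41.5c^4+78d^4+40b^2c^2+51.5b^2d^2+112c^2d^2\\&-20(bc)(c^2)-8(cd)(d^2)-36(bc)(bd)-33(bd)(c^2)-24(bd)(cd).\end{aligned}$$

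Bound each of the last five products by the mean of the squares of its two factors. This leaves

$$\mathcal D\ge5b^2(b-2d)^2+15c^4+74d^4+12b^2c^2+5b^2d^2+96c^2d^2,$$

which is positive unless $v=0$. This completes (b).

*Three, four and five sites.* The vectors $(2,1,1)$, $(4,2,1,2)$ and $(5,2,1,1,2)$ violate (2). After multiplication by $N^2$, the left sides are $18$, $531$ and $2070$. The right sides are $16$, $500$ and less than $2027$.

By (19) and the absence of breathers at small density, the uniform state is a ground state exactly on an interval $(0,w_*]$ with $w_*<w_c$. As $w\downarrow w_*$, a subsequence of ground-state breathers converges to a ground state. By section 8 this limit is not uniform, so it is a breather. This proves (d). ∎

## 10. Summary

On a finite ring, the breather description of [1] holds only above a threshold. For $N\ge6$ this threshold is exactly $|\Gamma|w_a=2\sin^2(\pi/N)$, the onset of modulational instability. The uniform state is the only ground state there, so by compactness the transition is continuous. For $N=3,4,5$ the ground state jumps at a smaller density.

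For $N\ge8$ the classification is complete. Above the threshold, the ground states are the $N$ translates of one breather, each with an arbitrary phase. Since energy and density are conserved, each of these isolated circles of minimizers is orbitally stable.

Two cases are not settled here. For $N=6,7$ we determine the threshold and the shape of the ground states, but not their uniqueness above the threshold. Odd rings with $signC=+1$ and $\Gamma<0$ are not gauge-equivalent to (1) and are not treated.
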